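\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
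\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Automorphism sequences under base extension]{Automorphism sequences of nilpotent groups under base extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated torsion-free nilpotent group. Baumslag asked whether the sequence $\Aut G, \Aut(\Aut G), \dots$ contains only finitely many isomorphism types. We show that it need not, already for a group of class two and Hirsch length eight. We also show that every positive integer is the eventual period of such a sequence. The answer is positive for groups of class two whose automorphisms act completely reducibly on the rational abelianization. Our examples involve Heisenberg groups over orders, and rigidity under base extension reduces their study to that of the powers of a single ideal.
\end{abstract}

\maketitle

\section{Introduction}

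The passage from a group to its automorphism group can be iterated, and one would like to know how the structure of the group governs the outcome. The classical result is Wielandt's theorem~\cite{Wielandt}: for a finite group with trivial center, the process stops after finitely many steps. For infinite groups the outcome can depend on arithmetic. In this paper we study that dependence for finitely generated torsion-free nilpotent groups, which we call $\cT$-groups.

Set $\Aut^0 G = G$ and $\Aut^{n+1} G = \Aut(\Aut^n G)$. The groups $\Aut^n G$ form the \emph{automorphism sequence} of $G$. Each term determines the next up to isomorphism. Hence either the terms are pairwise non-isomorphic, or the sequence of isomorphism types is eventually periodic. The following question is Problem~4.9 of the Kourovka Notebook~\cite{Kourovka}, where it dates from 1973, and Problem~(N4) of~\cite{BMS}.

\begin{question*}[Baumslag]
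Let $G$ be a $\cT$-group. Are there only finitely many isomorphism types among the groups $\Aut^n G$?
\end{question*}

\subsection{Infinite sequences and long periods}
Our first result answers the question negatively. We write $\Fit \Gamma$ for the Fitting subgroup of $\Gamma$.

\begin{thm} \label{thm:main}
Let $G$ be the largest nilpotent group of class two on generators $t, y_1, y_2, a, b$ in which all pairs of generators commute, apart from $(t,y_1)$, $(t,y_2)$, and $(a,b)$. This is a $\cT$-group of Hirsch length $8$. For every $n \geq 0$, the torsion subgroup of the abelianization of $\Fit(\Aut^{n+1} G)$ is cyclic of order $2^n$. In particular, the groups $\Aut^n G$ are pairwise non-isomorphic.
\end{thm}

When the sequence is eventually periodic, there is no restriction on its period, even if the class and Hirsch length are fixed.

\begin{thm} \label{thm:period}
For every $m \in \N$ there is a $\cT$-group of class two and Hirsch length $48$ whose automorphism sequence is eventually periodic with least period exactly $m$.
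\end{thm}

The next theorem shows that, in class two, a counterexample requires a failure of complete reducibility.

\begin{thm} \label{thm:positive}
Let $G$ be a $\cT$-group of class two such that $\Aut G$ acts completely reducibly on $(G/[G,G]) \otimes \Q$. Then the automorphism sequence of $G$ is eventually periodic.
\end{thm}

This applies to the free nilpotent groups of class two and to the Heisenberg groups over all rings of integers. It also applies whenever $\Aut G$ has finite image in $\Aut(G/[G,G])$.

\subsection{Base extension and the ideal of units}
Theorems~\ref{thm:main} and~\ref{thm:period} are instances of one statement about base extension. Let $R$ be a finite product of number fields and $\cO \subset R$ an order. Let $\fa \subseteq \cO$ be the ideal generated by the elements $u - 1$ with $u \in \cO^\times$. Taking $u = -1$ shows that $2 \in \fa$.

\begin{dfn} \label{def:unit.rigid}
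The order $\cO$ is \emph{unit-rigid} if
\begin{enumerate}
\item $\cO^\times$ spans $R$ over $\Q$;
\item no non-trivial automorphism of the ring $R$ maps $\cO^\times$ onto itself;
\item the ideal $\fa$ is invertible.
\end{enumerate}
\end{dfn}

For example, $\Z$ is unit-rigid, with $\fa = 2\Z$. Let $H(\cO)$ be the group of upper unitriangular $3 \times 3$ matrices over $\cO$. Let $H^\ast(\cO)$ be the commensurable group $\cO^2 \times \cO$ with product $(v,z)(v',z') = (v + v', z + z' + \det(v,v'))$.

\begin{thm} \label{thm:orders}
There are explicit $\cT$-groups $P$ and $Q$ of class two, of Hirsch lengths $5$ and $39$, such that the following holds for every unit-rigid order $\cO$.
\begin{enumerate}
\item Let $G = P \times H(\cO)$. For every $n \geq 0$, the torsion subgroup of the abelianization of $\Fit(\Aut^{n+1} G)$ is isomorphic to $\fa^{-n}/\cO$.
\item The automorphism sequence of $Q \times H^\ast(\cO)$ is eventually periodic. Its least period is the order of the class of $\fa$ in $\Pic \cO$.
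\end{enumerate}
\end{thm}

\subsection{Earlier work}
Baumslag's question has a positive answer for several families. Dyer~\cite{Dyer} treated the groups $\GL_n(\Z)$, and so the abelian case. Dyer and Formanek~\cite{DF} treated free nilpotent groups of class two, and Kassabov~\cite{Kassabov} free nilpotent groups of arbitrary class. We know of no earlier counterexample, and of no earlier construction of $\cT$-groups with prescribed period.

Hulse~\cite{Hulse} proved that the transfinite automorphism tower of a polycyclic group with trivial center stops at a countable ordinal. It need not stop at a finite one: for the infinite dihedral group, each step adjoins a square root of the generating translation. This well-known phenomenon is also what drives our examples. It does not by itself bear on Baumslag's question, because all finite terms of that tower are isomorphic.

\subsection{Overview}
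We take our starting point from Berman, Glazer, and Schein~\cite{BGS}, who build on work of Segal~\cite{Segal}. They show that many nilpotent Lie algebras are \emph{rigid} under base extension to $R$. This means that every automorphism over the ground field is a product of a central automorphism, an $R$-linear automorphism, and an automorphism of $R$. The arithmetic of $R$ can then be read off from the automorphism group. In~\cite{BGS} this is used to factor pro-isomorphic zeta functions over the primes of a number field. We use it to place a copy of $\cO$, acted on by exactly $\cO^\times$, inside the group of central automorphisms.

If $G$ has class two and no abelian direct factor, then $\Aut G$ is a group of affine transformations whose translations are the central automorphisms. In our examples the later terms are successive normalizers in a fixed affine group. We do not determine these normalizers completely. We show instead that rigidity persists at each step, and that each step multiplies our copy of $\cO$ by $\fa^{-1}$. For the group $P$, the original copy of $\cO$ is marked as a set of commutators, so the growth can never be undone by an isomorphism. For $Q$ there is no such marking, and only the ideal class is visible.

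\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up the affine description. Section~\ref{sec:rigidity} proves the rigidity statement and shows that it persists under normalizers. Theorem~\ref{thm:positive} is proved in Section~\ref{sec:periodic}. The examples are computed in Section~\ref{sec:examples}, which completes the proofs of the other three theorems.

\subsection{Notation}
Automorphisms act on the left. For an abelian group $A$ we write $A_\Q = A \otimes \Q$, and $A^S$ denotes the fixed points of a group $S$ acting on $A$. Throughout, $E$ is a finite-dimensional $\Q$-vector space, and a \emph{lattice} in $E$ is a finitely generated subgroup that spans $E$. For $S \leq \GL(E)$, let $O_u(S)$ be the largest normal unipotent subgroup of $S$. It is the kernel of the action of $S$ on the composition factors of $E$, so it is trivial if $S$ acts completely reducibly.

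\section{Preliminaries} \label{sec:prelim}
We repeatedly use the following standard fact. If a central element of a group $S$ acts as $-1$ on a $\Q$-vector space $W$, then $H^i(S,W) = 0$ for all $i$.

\subsection{Affine groups}
Write $\Aff(E) = E \rtimes \GL(E)$, where $(v,s)$ is the map $x \mapsto v + sx$.

\begin{dfn}
A subgroup $\Gamma \leq \Aff(E)$ is \emph{admissible} if it contains the linear map $-1$ and $M = \Gamma \cap E$ is a lattice. Its \emph{type} is $(M,S)$, where $S \leq \GL(M)$ is the group of linear parts. We call $\Gamma$ \emph{split} if $\Gamma = M \rtimes S$.
\end{dfn}

Given a type $(M,S)$, let $\mathcal{N}(M,S)$ be the normalizer of $S$ in $\GL(M)$, and put
\[
M^+ = \{ v \in E : (s-1)v \in M \text{ for all } s \in S \}.
\]
As $-1 \in S$, we have $M \subseteq M^+ \subseteq \frac12 M$. Multiplication by $2$ identifies $M^+/M$ with $(M/2M)^S$. The next lemma follows the usual argument for crystallographic groups; cf.~\cite{Charlap}.

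\begin{lem} \label{lem:affine}
Let $\Gamma$ be admissible of type $(M,S)$, and let $\Gamma'$ be its normalizer in $\Aff(E)$.
\begin{enumerate}
\item An isomorphism between admissible subgroups of $\Aff(E)$ that matches their translation lattices is conjugation by a unique element of $\Aff(E)$. In particular, $\Aut \Gamma \simeq \Gamma'$ if $M$ is characteristic in $\Gamma$.
\item The group $\Gamma'$ is admissible of type $(M^+,S')$, where $S \leq S' \leq \mathcal{N}(M,S)$. If $\Gamma$ is split, then $\Gamma' = M^+ \rtimes \mathcal{N}(M,S)$.
\item The subgroup $\Fit \Gamma$ is the preimage of $O_u(S)$.
\item If $S$ is finitely generated, then there are only finitely many admissible groups of type $(M,S)$, and $S'$ has finite index in $\mathcal{N}(M,S)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\varphi$ be such an isomorphism, defined on $\Gamma$. After composing with conjugation by a linear map, we may assume that $\varphi$ is the identity on $M$. Then $\gamma$ and $\varphi(\gamma)$ have the same linear part for all $\gamma \in \Gamma$. The map $\gamma \mapsto \varphi(\gamma)\gamma^{-1}$ therefore defines a cocycle $S \to E$. It is a coboundary, so $\varphi$ is conjugation by a translation. For uniqueness, an affine map centralizing $M$ is a translation, and a translation commuting with $-1$ is trivial.

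(2) A translation normalizes $\Gamma$ exactly when it lies in $M^+$. The linear part of an element of $\Gamma'$ preserves $M$ and normalizes $S$. If $\Gamma$ is split, then all of $\mathcal{N}(M,S)$ normalizes $\Gamma$.

(3) The preimage of $O_u(S)$ is normal and nilpotent. Conversely, if $F$ is a nilpotent normal subgroup, then $FM$ is nilpotent by Fitting's theorem. So $F$ acts unipotently on $M$.

(4) The commutator of $(v,s) \in \Gamma$ with $-1$ is translation by $2v$. Hence $v \in \frac12 M$, and there are finitely many choices modulo $M$ for the lift of each generator of $S$. The group $\mathcal{N}(M,S)$ permutes the admissible groups of type $(M,S)$, and the stabilizer of $\Gamma$ lies in $S'$.
\end{proof}

Given an admissible group $\Gamma_0$, we always write $\Gamma_{n+1}$ for the normalizer of $\Gamma_n$ in $\Aff(E)$, and $(M_n,S_n)$ for the type of $\Gamma_n$. Note that $S_n$ is normal in $S_{n+1}$.

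\subsection{Linearization}
A \emph{commutator map} is an alternating bilinear map $\beta : V \times V \to Z$ with trivial radical, where $V$ and $Z$ are non-zero free abelian groups of finite rank and the image of $\beta$ spans $Z_\Q$. Central extensions of $V$ by $Z$ are classified by $\Hom(\bigwedge^2 V, Z)$. So $\beta$ determines a $\cT$-group $G(\beta)$ of class two with center $Z$. Every $\cT$-group $G$ of class two with $Z(G)/[G,G]$ finite arises in this way. Let $\Aut \beta$ be the group of pairs $g = (g_V,g_Z) \in \GL(V) \times \GL(Z)$ satisfying $\beta(g_V v, g_V w) = g_Z \beta(v,w)$.

\begin{lem} \label{lem:linear}
Put $M = \Hom(V,Z)$ and $E = M_\Q$. The group $\Aut \beta$ acts faithfully on $M$ by $f \mapsto g_Z f g_V^{-1}$, and $\Aut G(\beta)$ is isomorphic to an admissible group of type $(M, \Aut \beta)$. If $\beta$ takes values in $2Z$, this group may be taken to be split.
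\end{lem}
\begin{proof}
If $g$ acts trivially, then $g_V$ and $g_Z$ are the same scalar $\lambda$. Compatibility with $\beta$ gives $\lambda^2 = \lambda$, so $\lambda = 1$. The pair $(-1,1) \in \Aut \beta$ acts as $-1$. The classification of central extensions gives an exact sequence
\[
1 \to M \to \Aut G(\beta) \to \Aut \beta \to 1 .
\]
Since $H^2(\Aut \beta, E) = 0$, the middle group embeds in $E \rtimes \Aut \beta$ compatibly with this sequence. An element with linear part $-1$ has a fixed point, which we take as the origin.

If $\beta = 2\beta'$, then $G(\beta)$ is the set $V \times Z$ with product $(v + v', z + z' + \beta'(v,v'))$. The action of $\Aut \beta$ on this set splits the sequence.
\end{proof}

\section{Rigidity} \label{sec:rigidity}
From now on $\cO \subset R$ is a unit-rigid order.

\subsection{Automorphisms of a base extension}
Let $\Delta$ be a connected finite graph with at least three vertices. Let $V_\Delta$ be the free abelian group on its vertices. Let $Z_\Delta$ be the quotient of $\bigwedge^2 V_\Delta$ by the span of the elements $v \wedge w$ with $v,w$ non-adjacent; it has a basis indexed by the edges. We obtain a commutator map $\beta_\Delta : V_\Delta \times V_\Delta \to Z_\Delta$. Set
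\[
V = V_\Delta \oplus \cO^2, \qquad Z = Z_\Delta \oplus \cO, \qquad \beta_{\Delta,\cO} = \beta_\Delta \oplus \det .
\]
Then $G(\beta_{\Delta,\cO}) = G(\beta_\Delta) \times H(\cO)$ and $G(2\beta_{\Delta,\cO}) = G(2\beta_\Delta) \times H^\ast(\cO)$.

For the Heisenberg factor alone, the following statement is a consequence of the rigidity results of~\cite{Segal} and~\cite[\S3.1]{BGS}. To accommodate the graph factor, we phrase the centralizer argument in terms of the centroid; cf.~\cite{Myasnikov}.

\begin{pro} \label{pro:rigid}
We have $\Aut \beta_{\Delta,\cO} = \Aut \beta_\Delta \times \GL_2(\cO)$, where $\GL_2(\cO)$ acts on $\cO \subset Z$ through the determinant.
\end{pro}
\begin{proof}
Write $\beta = \beta_{\Delta,\cO}$. Let $C$ be the algebra of pairs $(f,g) \in \End V_\Q \times \End Z_\Q$ such that $\beta(fv,w) = \beta(v,fw) = g\beta(v,w)$ for all $v,w$. It contains $\Q \times R$, and we claim that equality holds.

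Let $(f,g) \in C$. Then $f$ preserves the orthogonal space, with respect to $\beta$, of every subset of $V_\Q$. So it preserves $(V_\Delta)_\Q$ and each coordinate axis of $R^2$. If it acts on these axes by $f_1$ and $f_2$, then $f_1(a)b = af_2(b)$ for all $a,b \in R$. Hence $f_1$ and $f_2$ are multiplication by one element of $R$.

Now let $vw$ be an edge of $\Delta$. The element $g(v \wedge w) = \beta(fv,w) = \beta(v,fw)$ lies in the span of the edges at $w$, and also in the span of the edges at $v$. It is therefore a multiple of $v \wedge w$. The multiplier is the coefficient of $v$ in $fv$, and also that of $w$ in $fw$. As $\Delta$ is connected, $g$ is a scalar on $Z_\Delta$. As $\beta$ has trivial radical, $f$ is the same scalar on $V_\Delta$. This proves the claim.

An element of $\Aut \beta$ acts on $C = \Q \times R$ by conjugation and permutes its simple factors. The component of $V_\Q$ belonging to a factor of $R$ has dimension two over that factor, while $\rk V_\Delta \geq 3$. So the first factor is fixed, and both summands of $V$ are preserved. The induced automorphism of $R$ preserves $\cO = \{ r \in R : r\cO^2 \subseteq \cO^2 \}$, hence $\cO^\times$, and is therefore trivial. Thus the action on $\cO^2$ is $\cO$-linear. The reverse inclusion is clear.
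\end{proof}

\subsection{Consequences of rigidity}
The same principle controls normalizers. View $R^\times$ as a subgroup of $\GL_\Q(R)$.

\begin{lem} \label{lem:normalizer}
If $g \in \GL_\Q(R)$ normalizes $\cO^\times$, then $g \in R^\times$. If moreover $g\fb = \fb$ for an invertible fractional ideal $\fb$, then $g \in \cO^\times$.
\end{lem}
\begin{proof}
Conjugation by $g$ preserves the span of $\cO^\times$, which is $R$. The resulting automorphism of $R$ preserves $\cO^\times$, so it is trivial and $g$ is $R$-linear. If $g\fb = \fb$, then multiplying by $\fb^{-1}$ gives $g\cO = \cO$.
\end{proof}

\begin{dfn} \label{def:carries}
Let $L \subseteq E$ be a subspace identified with $R$, and let $\fb$ be an invertible fractional ideal of $\cO$. An admissible group of type $(M,S)$ \emph{carries $\fb$} if
\begin{itemize}
\item[(a)] $L = E^{[S,S]}$;
\item[(b)] $S$ induces exactly the group $\cO^\times$ on $L$, and $M \cap L = \fb$;
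\item[(c)] the lattice $\overline{M} = M/\fb$ satisfies $(\overline{M}/2\overline{M})^S = 0$.
\end{itemize}
\end{dfn}

\begin{pro} \label{pro:step}
If $\Gamma_n$ carries $\fb$, then $\Gamma_{n+1}$ carries $\fa^{-1}\fb$, and $M_{n+1} = M_n + \fa^{-1}\fb$.
\end{pro}
\begin{proof}
The group $S_{n+1}$ normalizes $S_n$, so it preserves $L$ by (a). On $L$ it normalizes $\cO^\times$ and preserves $M_n \cap L = \fb$. By Lemma~\ref{lem:normalizer} it induces $\cO^\times$. In particular $[S_{n+1},S_{n+1}]$ fixes $L$, and (a) is inherited.

Condition (c) says that $\overline{M}_n^{\,+} = \overline{M}_n$, so $M_{n+1} = M_n^+ \subseteq M_n + L$. Moreover,
\[
M_n^+ \cap L = \{ v \in R : (u-1)v \in \fb \text{ for all } u \in \cO^\times \} = \fa^{-1}\fb .
\]
This gives (b) and the formula for $M_{n+1}$. Finally $\overline{M}_{n+1} = \overline{M}_n$ and $S_{n+1} \supseteq S_n$, so (c) is inherited.
\end{proof}

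\section{Eventual periodicity} \label{sec:periodic}
Call a group $S \leq \GL(M)$ \emph{arithmetic} if it has finite index in $\mathbf{H}(\Q) \cap \GL(M)$ for some algebraic $\Q$-subgroup $\mathbf{H}$ of $\mathbf{GL}(E)$. This does not depend on the invariant lattice $M$, and $\mathbf{H}$ may be taken to be the Zariski closure of $S$. We use the following standard results.
\begin{itemize}
\item Arithmetic groups are finitely generated and are commensurated by $\mathbf{H}(\Q)$. A surjective $\Q$-morphism of algebraic groups maps arithmetic subgroups to arithmetic subgroups~\cite[\S4.1]{PR}.
\item The rational points of a connected linear algebraic $\Q$-group are Zariski dense~\cite[Corollary~18.3]{Borel}.
\item A subgroup of $\GL(E)$ acts completely reducibly if and only if the identity component of its Zariski closure is reductive.
\item (Minkowski) The finite subgroups of $\GL_k(\Q)$ have order bounded in terms of $k$.
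\item (Jordan--Zassenhaus) An order in a semisimple $\Q$-algebra has only finitely many isomorphism classes of lattices of a given rank~\cite[Theorem~26.4]{Reiner}.
\end{itemize}

\begin{pro} \label{pro:reductive}
Let $\Gamma_0$ be admissible, and suppose that $S_0$ is arithmetic and acts completely reducibly. Then:
\begin{enumerate}
\item every $S_n$ has these two properties, $M_n = \Fit \Gamma_n$, and $\Gamma_n \simeq \Aut^n \Gamma_0$;
\item the chain $S_0 \leq S_1 \leq \cdots$ is eventually constant;
\item the groups $\Gamma_n$ fall into finitely many isomorphism classes.
\end{enumerate}
\end{pro}
\begin{proof}
(1) Suppose that $S_n$ has both properties. Then $M_n = \Fit \Gamma_n$ and $\Gamma_{n+1} \simeq \Aut \Gamma_n$ by Lemma~\ref{lem:affine}. Let $\mathbf{H}$ be the Zariski closure of $S_n$, and let $\mathbf{N}$ and $\mathbf{C}$ be its normalizer and centralizer in $\mathbf{GL}(E)$. The group $\mathbf{C}$ is the unit group of a semisimple algebra, so it is connected and reductive.

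Choose an $\mathbf{H}$-stable complement to the Lie algebra $\mathfrak{h}$ of $\mathbf{H}$ in $\End E$. If $X$ lies in the Lie algebra of $\mathbf{N}$, then $X - hXh^{-1} \in \mathfrak{h}$ for all $h \in \mathbf{H}$. So the component of $X$ in the complement commutes with $\mathbf{H}$. It follows that $\mathbf{N}^\circ = \mathbf{H}^\circ \mathbf{C}$, which is reductive.

The group $\mathcal{N}(M_n,S_n)$ lies in $\mathbf{N}(\Q) \cap \GL(M_n)$. It contains
\[
(S_n \cap \mathbf{H}^\circ) \cdot (\mathbf{C}(\Q) \cap \GL(M_n)),
\]
which is the image of an arithmetic group under the surjection $\mathbf{H}^\circ \times \mathbf{C} \to \mathbf{N}^\circ$. So it has finite index in $\mathbf{N}(\Q) \cap \GL(M_n)$. By Lemma~\ref{lem:affine}(4) the same holds for $S_{n+1}$, which is thus arithmetic.

The dense subgroup $\mathbf{N}^\circ(\Q)$ commensurates $S_{n+1}$. Hence the identity component of the Zariski closure of $S_{n+1}$ is normal in $\mathbf{N}^\circ$, and so reductive.

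(2) For large $n$, the $\Q$-span of $S_n$ is a fixed semisimple algebra. The $\Z$-spans of the $S_n$ then form an ascending chain of orders in it. All of them lie in the dual of the first with respect to the trace form, so the chain stabilizes at some order $\Lambda$. Choose $n_0$ such that, for $n \geq n_0$, the $\Z$-span of $S_n$ is $\Lambda$ and the Zariski closure of $S_n$ has a fixed identity component $\mathbf{H}^\circ$. All these $S_n$ preserve $M_{n_0}$.

The groups $S_n \cap \mathbf{H}^\circ$ ascend and have finite index in $\mathbf{H}^\circ(\Q) \cap \GL(M_{n_0})$, so they stabilize. The finite groups $S_n/(S_n \cap \mathbf{H}^\circ)$ embed in the rational points of a fixed linear algebraic $\Q$-group, namely the normalizer of $\mathbf{H}^\circ$ modulo $\mathbf{H}^\circ$. Their orders are therefore bounded, and (2) follows.

(3) For large $n$ we have $S_n = S$, say, and $M_n$ is a $\Lambda$-lattice in $E$. By the Jordan--Zassenhaus theorem, the types $(M_n,S)$ fall into finitely many orbits under the centralizer of $S$ in $\GL(E)$. Now apply Lemma~\ref{lem:affine}(4).
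\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
If $Z(G)/[G,G]$ were infinite, then the automorphisms coming from $\Hom(G/Z(G),Z(G))$ would induce a non-trivial normal unipotent group on $(G/[G,G]) \otimes \Q$. This is excluded, so $G = G(\beta)$ for a commutator map $\beta$.

The group $\Aut \beta$ is an arithmetic subgroup of the algebraic automorphism group of $\beta \otimes \Q$. That algebraic group acts faithfully on $V_\Q$, and also on $E = \Hom(V,Z)_\Q$ by the argument of Lemma~\ref{lem:linear}. By hypothesis $\Aut \beta$ acts completely reducibly on $V_\Q$, so its Zariski closure has reductive identity component. Hence it is an arithmetic and completely reducible subgroup of $\GL(E)$. The theorem follows from Lemma~\ref{lem:linear} and Proposition~\ref{pro:reductive}.
\end{proof}

\section{Calculations for two graphs} \label{sec:examples}
In both examples, $\Delta$ has a distinguished vertex $t$. Let $t^\ast : V \to \Z$ be its coordinate function. We put $M_0 = \Hom(V,Z)$ and $E = (M_0)_\Q$, and we identify $R$ with
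\[
L = t^\ast \otimes R \subset E .
\]
Let $\sigma_1, \dots, \sigma_d$ be the ring homomorphisms $R \to \C$. Each gives a two-dimensional representation $W_i$ of $\GL_2(\cO)$ and a character $\delta_i = \sigma_i \circ \det$. The $\delta_i$ are non-trivial because $-1 \in \cO^\times$. They are distinct because $\cO^\times$ spans $R$.

We call a lattice with an action of $\SL_k(\Z)$, where $k \geq 2$, \emph{standard} if it is a direct sum of copies of $\Z^k$ or of its dual. A standard lattice has no non-zero fixed vector modulo $2$. It also has no non-zero vector fixed by the commutator subgroup of $\SL_k(\Z)$.

\subsection{The path} \label{sec:path}
Let $\Delta$ be the path with middle vertex $t$ and end vertices $y_1,y_2$. Put $Y = \Z y_1 \oplus \Z y_2$ and $P = G(\beta_\Delta)$. This is the Grenham group of Hirsch length $5$; its Lie lattice is $\mathcal{L}_{1,2}$ in the notation of~\cite{BGS}. Let $\Gamma_0 \simeq \Aut(P \times H(\cO))$ be the admissible group given by Lemma~\ref{lem:linear}.

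The kernel of $\bigwedge^2 V_\Delta \to Z_\Delta$ is $\bigwedge^2 Y$, so $\Aut \beta_\Delta$ is the stabilizer of $Y$ in $\GL(V_\Delta)$. By Proposition~\ref{pro:rigid},
\[
S_0 = U \rtimes T, \qquad T = \{ \pm 1 \} \times \GL(Y) \times \GL_2(\cO), \qquad U = \{ \nu_y : y \in Y \} .
\]
The first factor of $T$ acts on $t$ by a sign $\epsilon$. The element $\nu_y$ sends $t$ to $t - y$ and fixes $Y$, $\cO^2$, and $Z$. Its action on $E$ is
\begin{equation} \label{equ:nu}
\nu_y f = f + t^\ast \otimes f(y) .
\end{equation}
The same formula, for $y \in Y_\Q$, defines a group $U_\Q \simeq Y_\Q$ that acts trivially on $E^U$ and on $E/E^U$. Conjugation by $(\epsilon,h,A) \in T$ sends $\nu_y$ to $\nu_{\epsilon h y}$. Fix $h_0 \in \GL(Y)$ with characteristic polynomial $X^2 - X + 1$. Then $h_0 - 1 = h_0^2$ is invertible on $Y$.

\begin{lem} \label{lem:mult.free}
The $T$-module $E \otimes \C$ is a direct sum of pairwise non-isomorphic irreducible modules. In particular, the only unipotent element of $\GL(E)$ commuting with $T$ is the identity.
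\end{lem}
\begin{proof}
Omitting complexifications from the notation, we have $V^\ast = \epsilon \oplus Y^\ast \oplus \bigoplus_i W_i^\ast$ and $Z = \epsilon Y \oplus \bigoplus_j \delta_j$. So $E \otimes \C$ is the direct sum of the irreducible modules
\[
Y, \quad \epsilon, \quad \epsilon\,\mathfrak{sl}(Y); \qquad
\epsilon\delta_j, \quad Y^\ast \delta_j; \qquad
\epsilon Y \otimes W_i^\ast; \qquad
W_i^\ast \delta_j .
\]
The $W_i$ remain irreducible on $\SL_2(\cO)$. They remain distinct there, because every element of $\cO$ is the trace of an element of $\SL_2(\cO)$. By Schur's lemma, the $\GL_2(\cO)$-modules $1$, $\delta_j$, $W_i^\ast$, $W_i^\ast \delta_j$ are therefore pairwise non-isomorphic. Any two modules in the list that involve the same one of these have different dimensions.
\end{proof}

\begin{lem} \label{lem:path.carries}
The group $\Gamma_0$ carries $\cO$. Consequently $M_n = M_0 + t^\ast \otimes \fa^{-n}$ for all $n \geq 0$.
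\end{lem}
\begin{proof}
The group $U$ fixes $L$, and $(\epsilon,h,A) \in T$ acts on it by $\epsilon \det A$. This gives condition (b) of Definition~\ref{def:carries}.

The vectors fixed by $[T,T]$ form the sum of the one-dimensional modules in the list above. This sum is $L \oplus \Q f_0$, where $f_0(y) = t \wedge y$ for $y \in Y$ and $f_0$ vanishes on $t$ and $\cO^2$. Taking commutators with $h_0$ shows that $U \subseteq [S_0,S_0]$. By~\eqref{equ:nu}, $U$ does not fix $f_0$. This gives (a).

For (c), note that
\[
M_0/(M_0 \cap L) = \Hom(V_\Delta,Z_\Delta) \oplus \Hom(Y,\cO) \oplus \Hom(\cO^2,Z) .
\]
The second summand is standard for $\SL(Y)$, and the third for $\SL_2(\Z) \leq \GL_2(\cO)$. By~\eqref{equ:nu}, a $U$-fixed vector in the first summand modulo $2$ vanishes on $Y$. It then lies in the reduction of $t^\ast \otimes Z_\Delta$, which is standard for $\SL(Y)$. This proves (c), and the last assertion follows from Proposition~\ref{pro:step}.
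\end{proof}

\begin{lem} \label{lem:radical}
We have $O_u(S_n) = U$ for all $n \geq 0$.
\end{lem}
\begin{proof}
This holds for $n = 0$, because $T$ acts completely reducibly. Assume it for $n$. Then $S_{n+1}$ normalizes $U$, so $U \subseteq O_u(S_{n+1})$.

Let $u \in O_u(S_{n+1})$. For $r \in T$, the commutator $c(r) = u r u^{-1} r^{-1}$ lies in $O_u(S_{n+1}) \cap S_n$. This is a normal unipotent subgroup of $S_n$, so it is contained in $U$. Thus $c$ is a cocycle $T \to U$. The central element $(-1,1,1)$ of $T$ acts on $U_\Q$ as $-1$, so $c$ becomes a coboundary in $U_\Q$. This means that $\nu_y^{-1} u$ commutes with $T$ for some $y \in Y_\Q$.

Since $u$ normalizes $U$, it preserves $E^U$. The element $\nu_y^{-1}u$ acts on $E^U$ and on $E/E^U$ as $u$ does, so it is unipotent. By Lemma~\ref{lem:mult.free}, $u = \nu_y$. Now $c(h_0) \in U$ says that $(1 - h_0)y \in Y$. Hence $y \in Y$ and $u \in U$.
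\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}(1)]
Put $F_n = \Fit \Gamma_n$. By Lemmas~\ref{lem:affine}(3) and~\ref{lem:radical}, we have $F_n/M_n \simeq U \simeq \Z^2$ and $F_n = M_n F_0$.

We first show that $M_n$ is characteristic in $\Gamma_n$. Suppose that an abelian subgroup $A \leq F_n$ contains an element with linear part $\nu_y \neq 1$. Then $A \cap M_n$ lies in the kernel of $\nu_y - 1$. By~\eqref{equ:nu}, this kernel has codimension $\rk Z \geq 3$. So $\rk A \leq \dim E - 3 + 2 < \dim E$. Thus every abelian subgroup of $F_n$ of rank $\dim E$ lies in $M_n$, and $M_n$ is characteristic. By Lemma~\ref{lem:affine}(1),
\[
\Gamma_n \simeq \Aut^{n+1}(P \times H(\cO)) \qquad \text{for all } n \geq 0 .
\]

The commutator of $(v,\nu_y)$ and $(v',\nu_{y'})$ is translation by $(\nu_y - 1)v' - (\nu_{y'} - 1)v$. Hence $[F_0,F_0] \subseteq M_0 \cap (t^\ast \otimes Z_\Q) = t^\ast \otimes Z$. Since $U$ fixes $L$, Lemma~\ref{lem:path.carries} and~\eqref{equ:nu} give
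\[
[M_n,F_0] = \sum_{y \in Y} (\nu_y - 1) M_0 = t^\ast \otimes Z .
\]
It follows that $[F_n,F_n] = t^\ast \otimes Z$ for every $n$. As $F_n/M_n$ is torsion-free, the torsion subgroup of $F_n/[F_n,F_n]$ is
\[
\frac{M_n \cap (t^\ast \otimes Z_\Q)}{t^\ast \otimes Z} \simeq \frac{Z_\Delta \oplus \fa^{-n}}{Z_\Delta \oplus \cO} \simeq \fa^{-n}/\cO . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group in question is $P \times H(\Z)$, and $\fa^{-n}/\cO = 2^{-n}\Z/\Z$ for $\cO = \Z$. So the groups $\Aut^n G$ with $n \geq 1$ are pairwise non-isomorphic. None of them is isomorphic to $G$, since otherwise the sequence would be periodic.
\end{proof}

\begin{cor}
Let $K$ be a number field that has no non-trivial automorphism and has a prime of norm $2$. Then the groups $\Aut^n(P \times H(\cO_K))$ are pairwise non-isomorphic. This applies to $K = \Q(2^{1/d})$ for every odd $d$.
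\end{cor}
\begin{proof}
If the units of $K$ lay in a proper subfield, then Dirichlet's unit theorem would force $K$ to be quadratic over that subfield. This would give a non-trivial automorphism. So $\cO_K$ is unit-rigid. Every unit is congruent to $1$ modulo a prime of norm $2$, so $\fa \neq \cO_K$. The groups $\fa^{-n}/\cO_K$ therefore have distinct orders.
\end{proof}

\subsection{The pentagon} \label{sec:pentagon}
Now let the vertex set of $\Delta$ be the disjoint union of five sets, indexed by $0,1,2,3,4 \in \Z/5\Z$, of sizes $1,3,2,3,3$. Two vertices are adjacent when they lie in consecutive sets. Let $Y_i$ be the span of the $i$-th set, and write $Y_0 = \Z t$. Then $V_\Delta = \bigoplus_i Y_i$ has rank $12$, and $Z_\Delta = \bigoplus_i Y_i \otimes Y_{i+1}$ has rank $27$. Put $Q = G(2\beta_\Delta)$.

The following is an instance of the description of automorphism groups of graph Lie algebras by Dani and Mainkar~\cite{DM}. We include the short argument.

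\begin{lem} \label{lem:pentagon}
We have $\Aut \beta_\Delta = \prod_i \GL(Y_i)$.
\end{lem}
\begin{proof}
Let $\mathcal{K}$ be the kernel of $\bigwedge^2 V_\Delta \to Z_\Delta$, and let $\mathbf{A} \leq \mathbf{GL}(V_\Delta)$ be the stabilizer of $\mathcal{K}_\Q$. It contains $\prod_i \mathbf{GL}(Y_i)$, so its Lie algebra is spanned by matrix units.

Let $v \in Y_i$ and $w \in Y_j$ be vertices with $i \neq j$. In a pentagon, $j$ has a neighbour $k$ that is neither equal nor adjacent to $i$. Take a vertex $x \in Y_k$. The matrix unit $v \mapsto w$ sends $v \wedge x \in \mathcal{K}$ to $w \wedge x \notin \mathcal{K}$. Thus $\mathbf{A}^\circ = \prod_i \mathbf{GL}(Y_i)$. It follows that $\mathbf{A}$ permutes the spaces $(Y_i)_\Q$, preserving their dimensions and their adjacency. Only the identity permutation does so.
\end{proof}

By Lemma~\ref{lem:linear} and Proposition~\ref{pro:rigid}, the group $\Aut(Q \times H^\ast(\cO))$ is isomorphic to $\Gamma_0 = M_0 \rtimes S_0$, where
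\[
S_0 = \prod_i \GL(Y_i) \times \GL_2(\cO) .
\]
All the $\Gamma_n$ are split, by Lemma~\ref{lem:affine}(2). The group $S_0$ acts completely reducibly on $V_\Q$. So Proposition~\ref{pro:reductive} applies, as in the proof of Theorem~\ref{thm:positive}. As before, let $\epsilon$ be the sign by which $S_0$ acts on $t$.

\begin{lem} \label{lem:pentagon.carries}
The group $\Gamma_1$ carries $\fa^{-1}$. There is an $S_0$-stable complement $E'$ of $L$ in $E$, sharing no irreducible constituent with $L$, and a lattice $M' \subset E'$ such that $M_n = \fa^{-n} \oplus M'$ for all $n \geq 1$.
\end{lem}
\begin{proof}
The lattice $M_0$ is the direct sum of the $S_0$-modules $\Hom(V',Z')$, where $V'$ is $\cO^2$ or some $Y_k$, and $Z'$ is $\cO$ or some $Y_i \otimes Y_{i+1}$. One summand is $\Hom(Y_0,\cO) = M_0 \cap L$. Two more form
\[
B = \Hom(Y_1, Y_0 \otimes Y_1) \oplus \Hom(Y_4, Y_4 \otimes Y_0) = \End Y_1 \oplus \End Y_4 ,
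\]
on which $S_0$ acts by conjugation multiplied by $\epsilon$. Each remaining summand is standard for some $\SL(Y_j)$ with $j \neq 0$, or for $\SL_2(\Z) \leq \GL_2(\cO)$. Let $D$ be the sum of these remaining summands, and put $E' = (B \oplus D)_\Q$.

Let $I_1$ and $I_4$ be the identity maps of $Y_1$ and $Y_4$, and put $\Pi = \Q I_1 \oplus \Q I_4$. Only scalars commute with $\GL_3(\F_2)$, so
\[
E^{[S_0,S_0]} = L \oplus \Pi, \qquad M_1 = \fa^{-1} \oplus B^+ \oplus D, \qquad B^+ = B + \tfrac12 \Z I_1 + \tfrac12 \Z I_4 .
\]
The characters of $S_0$ on $L \otimes \C$ are the $\epsilon\delta_j$, each occurring once. On $\Pi$ the character $\epsilon$ occurs twice. In particular, $L$ and $E'$ share no constituent.

The group $S_1 = \mathcal{N}(M_0,S_0)$ preserves $L \oplus \Pi$ and permutes these characters, respecting multiplicities. So it preserves both $L$ and $\Pi$. By Lemma~\ref{lem:normalizer} it induces $\cO^\times$ on $L$. This gives condition (b) of Definition~\ref{def:carries}.

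Define automorphisms $e,e'$ of $M_0$ that are trivial on $(M_0 \cap L) \oplus D$ and act on $B$ by
\[
e(X_1,X_4) = (X_1 + \tr(X_4) I_1, X_4), \qquad e'(X_1,X_4) = (X_1, X_4 + \tr(X_1) I_4) .
\]
They commute with $S_0$, so they lie in $S_1$. On $\Pi$ they have the matrices
$\left(\begin{smallmatrix} 1 & 3 \\ 0 & 1 \end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix} 1 & 0 \\ 3 & 1 \end{smallmatrix}\right)$.
Their commutator has determinant $1$ and trace $83$ there, so it fixes no non-zero vector of $\Pi$. This gives (a).

The sublattice $\mathfrak{sl}(Y_1) \oplus \mathfrak{sl}(Y_4) \oplus (\frac12 \Z I_1 \oplus \frac12 \Z I_4)$ has odd index in $B^+$, and each of its three summands is stable under $S_0$, $e$, and $e'$. Modulo $2$, the group $S_0$ has no non-zero fixed vector in the first two summands, since $\tr I_1 = \tr I_4 = 3$ is odd. The elements $e$ and $e'$ have no common one in the third. As $(D/2D)^{S_0} = 0$, condition (c) holds.

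Put $M' = B^+ \oplus D$. The formula for $M_n$ now follows from Proposition~\ref{pro:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}(2)]
By Proposition~\ref{pro:reductive}, $\Gamma_n \simeq \Aut^{n+1}(Q \times H^\ast(\cO))$ and the sequence is eventually periodic. By Lemma~\ref{lem:pentagon.carries} and Proposition~\ref{pro:step}, $\Gamma_n$ carries $\fa^{-n}$ for every $n \geq 1$.

Suppose that $\Gamma_n \simeq \Gamma_{n+k}$ with $n \geq 1$. An isomorphism matches the Fitting subgroups $M_n$ and $M_{n+k}$, so it is conjugation by an affine map. The linear part $g$ of this map conjugates $S_n$ to $S_{n+k}$. Hence $g$ preserves $L$ and normalizes $\cO^\times$ there. By Lemma~\ref{lem:normalizer}, it acts on $L$ by an element of $R^\times$. Since $g\fa^{-n} = \fa^{-n-k}$, the ideal $\fa^k$ is principal.

Conversely, suppose that $\fa^k = \alpha\cO$. Take $n \geq 1$ so large that $S_n = S_{n+k}$. By complete reducibility, $L$ has an $S_n$-stable complement in $E$. This complement is also $S_0$-stable, so it equals $E'$, because $L$ and $E'$ share no constituent. Let $g$ act as $\alpha^{-1}$ on $L$ and trivially on $E'$. Then $g$ commutes with $S_n$ and maps $M_n$ onto $M_{n+k}$. So it conjugates $\Gamma_n = M_n \rtimes S_n$ to $\Gamma_{n+k}$.
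\end{proof}

\subsection{A family of cubic orders}
It remains to find unit-rigid orders for which the class of $\fa$ has prescribed order. Fix $m \in \N$, put $q = 2^m + 1$, and set
\[
\cO_m = \Z[x]/\bigl( (x-1)(x^2 - qx - 1) \bigr) .
\]

\begin{lem} \label{lem:cubic}
The order $\cO_m$ is unit-rigid, and the class of $\fa$ in $\Pic \cO_m$ has order $m$.
\end{lem}
\begin{proof}
Let $\theta = (q + \sqrt{q^2+4})/2$, so that $R = \Q \times \Q(\theta)$ and $x = (1,\theta)$. We have $\Z[\theta]/(\theta - 1) \simeq \Z/q\Z$, and
\[
\cO_m = \{ (a,b) \in \Z \times \Z[\theta] : a \equiv b \bmod (\theta - 1) \} .
\]
A unit of $\Z[\theta]$ greater than $1$ has the form $(s + r\sqrt{q^2+4})/2$, where $r,s \geq 1$ and $s^2 - (q^2+4)r^2 = \pm 4$. This forces $s \geq q$, so the unit is at least $\theta$. Thus $\Z[\theta]^\times = \{ \pm\theta^k : k \in \Z \}$. Since $q > 2$, it follows that $\cO_m^\times = \{ \pm x^k : k \in \Z \}$.

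These units span $R$. The only non-trivial automorphism of $R$ sends $x$ to $(1,-\theta^{-1})$, which is not in $\cO_m^\times$. We have $\fa = (2, x-1)$. At odd primes this is the unit ideal. As $q$ is odd, $\cO_m \otimes \Z_2 = \Z_2 \times (\Z[\theta] \otimes \Z_2)$, and $\fa$ is generated there by $(2,1)$. So $\fa$ is invertible and $\cO_m$ is unit-rigid.

The two projections of $\fa^k$ are $2^k\Z$ and $\Z[\theta]$. A generator of $\fa^k$ must therefore have the form $(\pm 2^k, \pm\theta^j)$, which requires $2^k \equiv \pm 1 \bmod q$. This fails for $0 < k < m$. On the other hand, $(2^m,-1)$ lies in $\cO_m$ and generates $\fa^m$ locally at every prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
The group $Q \times H^\ast(\cO_m)$ has Hirsch length $39 + 9 = 48$. Apply Theorem~\ref{thm:orders}(2) and Lemma~\ref{lem:cubic}.
\end{proof}

\begin{rem}
The invariant used in Theorem~\ref{thm:main} changes on passing to subgroups of finite index. Our results therefore leave open whether the automorphism sequence of a $\cT$-group can meet infinitely many commensurability classes.
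\end{rem}

\end{document}
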